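\documentclass[pre,aps,twocolumn]{revtex4-1}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage{bbm}

\newcommand{\rv}{{\mathbf r}}
\newcommand{\xv}{{\mathbf x}}
\newcommand{\yv}{{\mathbf y}}
\newcommand{\zv}{{\mathbf z}}
\newcommand{\nv}{{\mathbf n}}
\newcommand{\pv}{{\mathbf p}}
\newcommand{\eps}{{\boldsymbol\epsilon}}
\newcommand{\sig}{{\boldsymbol\sigma}}
\newcommand{\es}{{\mathsf e}}
\newcommand{\As}{{\mathsf A}}
\newcommand{\unity}{{\mathbbm 1}}
\newcommand{\Vext}{V_{\rm ext}}
\newcommand{\Hkin}{H_{\rm kin}}
\newcommand{\ploc}{p_{\rm loc}}
\newcommand{\Pw}{P_{\rm w}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Pascal's law and the contact theorem in thermal quantum
many-body systems from piecewise Noether shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Noether invariance under local shifting fixes the divergence of the
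equilibrium stress tensor of a quantum many-body system. We show that
in large systems a piecewise version of the shifting fixes the entire
tensor. The spatially averaged stress becomes isotropic, with a
magnitude given by the bulk pressure at the local chemical potential.
The same pressure acts on every macroscopic piece of a hard container
wall. These results hold at every density and temperature, including
the ground state, with no assumption about phase behaviour or the decay
of correlations. For bosons and fermions with interactions of
Lennard-Jones type we obtain power-law error bounds. We also prove
convergence for Coulomb matter made of electrons and nuclei. Both laws
extend to individual energy eigenstates, up to exceptions of
exponentially small Boltzmann weight.
\end{abstract}

\maketitle

\section{Introduction}

Pressure enters statistical mechanics in three ways. It is a
thermodynamic quantity, obtained from the partition sum of a bulk
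system. It is a momentum flux, obtained by averaging the microscopic
stress tensor \cite{irving1950,nielsen1985}. And it is the force per
area that the particles exert on their container. Hydrostatics rests on
the three being equal at each position. We refer to the equality of the
first two, which includes the absence of shear stress, as Pascal's law.
The equality of the first and the third is the contact theorem.

Hermann and Schmidt \cite{hermann2022} showed that the free energy of
a quantum system is invariant under a position-dependent shift
$\eps(\rv)$. Noether's theorem then gives the force balance
\begin{align}
  \nabla\cdot\sig(\rv)-\rho(\rv)\nabla\Vext(\rv)=0.
  \label{EQbalance}
\end{align}
Here $\rho$ is the density profile, $\Vext$ is the external potential,
and we have combined kinetic and interparticle forces into the stress
tensor $\sig$. The shift has since been identified as a gauge
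transformation \cite{mueller2024}. M\"uller and Schmidt
\cite{mueller2025,mueller2026} obtained quantum sum rules for general
observables, in and out of equilibrium. The classical theory has been
combined with further symmetries by Pham-Van \cite{phamvan2026} and put
into distributional form by Maruyama {\it et al.}\ \cite{maruyama2026}.

Equation \eqref{EQbalance} supplies three conditions for the six
components of $\sig$. It remains true upon adding any constant tensor,
or $(\nabla\nabla-\unity\nabla^2)h$ for any function $h$. Moreover the
shifting sum rules hold for systems of any size, whereas Pascal's law
fails for small ones, such as a single particle in the ground state of
an elongated box. A further ingredient is hence needed to find the
stress itself.

Parts of the picture are known. Presutti \cite{presutti1975} related
mechanical and thermodynamic pressure for classical particles, and
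Marchioro and Presutti \cite{marchioro1973} treated quantum
thermodynamics in macroscopic external fields. Tschopp {\it et al.}\
\cite{tschopp2022} obtained the classical contact theorem from the
force balance, using a local density approximation far from the wall.
For finite quantum systems the wall force is known in terms of normal
derivatives of the wave function \cite{durand2004,bobrov2010}. The
closest rigorous result of which we are aware is the virial theorem of
Nachtergaele and Yau \cite{nachtergaele2003}. They identify momentum
flux and pressure for homogeneous Gibbs states of fermions, with a
bounded pair potential of finite range, in an assumed one-phase region.

Here we prove Pascal's law and the local contact theorem for
inhomogeneous quantum systems with singular interactions, including
Coulomb matter. Phase coexistence, crystallization, and Bose
condensation are all allowed. We cut the system into cells and apply
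an independent affine shift, of the type used in
Ref.~\cite{hermann2022}, to each cell. The resulting strain need not be
the gradient of any displacement field, so it probes all components of
$\sig$. To leading order the grand potential of a cell depends on its
volume but not on its shape. This approximate invariance takes the
place of the exact one that underlies Eq.~\eqref{EQbalance}.

Several of our tools are established. Shape independence is a classic
result \cite{ruelle1969,lieb1972,hainzl2009}, and its physical meaning
for shear stress in solids is discussed in Ref.~\cite{sausset2010}.
Averaging over sliding cells goes back to Conlon, Lieb, and Yau
\cite{conlon1988}. Passing from free energies to their derivatives is
in the spirit of Griffiths' lemma \cite{griffiths1964} and of Serfaty's
treatment of anisotropy in classical Coulomb gases \cite{serfaty2023}.
The main task is to control cutting and straining together, by means
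of the energy alone.

\section{Piecewise Invariance Theory}

\subsection{Stress tensor and wall force}

We consider $N$ particles in three dimensions, with Hamiltonian
\begin{align}
  H&=\Hkin+u+\sum_i\Vext(\rv_i),\label{EQH}\\
  \Hkin&=\sum_i\frac{\pv_i^2}{2m_i},\qquad
  u=\sum_{i<j}q_iq_j\phi(r_{ij}),\notag
\end{align}
where $\rv_{ij}=\rv_i-\rv_j$ and $r_{ij}=|\rv_{ij}|$. We omit spin, set
$k_B=1$, and use a microscopic unit of length. The container is
$\Lambda=LD$, where $D$ is a fixed bounded domain with smooth boundary
and $L$ is large. Wave functions vanish on the wall, and $H$ is defined
by its quadratic form. We take $\Vext(\rv)=v(\rv/L)$, where $v$ is
smooth and bounded together with its derivatives. The temperature
$T\geq0$ is fixed, and $N=\bar\rho L^3+O(1)$ with any fixed
$\bar\rho>0$. We treat two types of system.

{\it Short-range systems} consist of identical bosons or fermions,
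with $q_i=1$. The pair potential is twice continuously differentiable
for $r>0$, and
\begin{align}
  |\phi|+r|\phi'|+r^2|\phi''|&\leq C\psi(r),\label{EQsr1}\\
  u&\geq c\sum_{i<j}\psi(r_{ij})-CN.\label{EQsr2}
\end{align}
Here $\psi(r)=r^{-a}$ for $r\leq1$ and $\psi(r)=r^{-s}$ for $r\geq1$,
with $s>3$ and either $a>3$ or $a=0$. The Lennard-Jones potential
qualifies with $a=12$ and $s=6$, because $\phi-c\psi$ satisfies the
standard stability criterion for small $c$ \cite{ruelle1969}.

{\it Coulomb matter} has $\phi(r)=1/r$. It consists of fermionic
electrons with $q_i=-1$ and bosonic nuclei with $q_i=Z$, a positive
integer. The $N$ particles are neutral overall.

Throughout, $C$ and $c$ denote positive constants that can change from
line to line. They may depend on the data just listed, but not on $L$,
the state, or the test fields introduced below. Any further dependence
is indicated.

For a density matrix $\Gamma$, with averages $\langle\cdot\rangle$,
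we define the stress by its action on a matrix field $\es(\rv)$:
\begin{align}
  \int d\rv\,\es:\sig
  &=-\sum_i\frac{\langle\pv_i\cdot(\es+\es^{\sf T})(\rv_i)\cdot
  \pv_i\rangle}{2m_i}\notag\\
  &\quad+\sum_i\frac{\hbar^2}{4m_i}
  \langle(\nabla\nabla:\es)(\rv_i)\rangle\notag\\
  &\quad+\Big\langle\sum_{i<j}q_iq_j\frac{\phi'(r_{ij})}{r_{ij}}\,
  \rv_{ij}\cdot\bar\es\cdot\rv_{ij}\Big\rangle.
  \label{EQstress}
\end{align}
The colon denotes contraction over both indices, and
$\bar\es=\bar\es(\rv_i,\rv_j)$ is the mean of $\es$ along the segment
from $\rv_j$ to $\rv_i$. The first two terms give the kinetic stress
of Ref.~\cite{hermann2022}. The third is the Irving-Kirkwood stress
\cite{irving1950}, whose divergence is the interparticle force density.

For an eigenfunction $\Psi$ of $H$, the wall pressure at a point
$\rv\in\partial\Lambda$ with outward normal $\nv$ is
\begin{align}
  \Pw(\rv)=\sum_i\frac{\hbar^2}{2m_i}\int\prod_{j\neq i}d\rv_j\,
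  |\nv\cdot\nabla_i\Psi|^2\Big|_{\rv_i=\rv}.
  \label{EQwall}
\end{align}
For a stationary state, i.e.\ a mixture of eigenstates, we average this
expression. In the thermal state of identical particles one has
\begin{align}
  \Pw(\rv)=\frac{\hbar^2}{2m}\lim_{d\to0}\frac{\rho(\rv-d\nv)}{d^2},
  \label{EQcontactValue}
\end{align}
which is the quantum counterpart of $T$ times the contact density.
Every stationary state of finite energy satisfies
\begin{align}
  \int d\rv\,(\sig:\nabla\eps+\rho\,\eps\cdot\nabla\Vext)
  =-\oint dS\,\Pw\,\eps\cdot\nv
  \label{EQbalanceWall}
\end{align}
for all smooth $\eps(\rv)$. This is Eq.~\eqref{EQbalance} with the wall
force included. Appendix \ref{APPwall} justifies
Eqs.~\eqref{EQcontactValue} and \eqref{EQbalanceWall} for our singular
potentials.

\subsection{Thermodynamic bounds}

Let $S$ be the von Neumann entropy and write
$\Omega[\Gamma]=\langle H-\mu N\rangle-TS$ for a state on Fock space.
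We denote by $\Omega(B,\mu)$ its minimum for a container $B$ with
$\Vext=0$. Electrons and nuclei are given the same $\mu$. With $K_\ell$
the centred cube of side $\ell$, the bulk pressure is
\begin{align}
  p(\mu)=-\lim_{\ell\to\infty}\Omega(K_\ell,\mu)/\ell^3.
\end{align}
It is nonnegative and convex, and hence locally Lipschitz. We never
assume that it is differentiable. It grows faster than linearly as
$\mu\to\infty$, since every density is attainable at finite energy per
volume. We can therefore fix $\mu$ as a maximizer of
\begin{align}
  \mu\bar\rho-\Pi(\mu),\qquad \Pi(\mu)=\int_D d\xv\,p(\mu-v(\xv)),
  \label{EQmu}
\end{align}
and define the local pressure
\begin{align}
  \ploc(\rv)=p(\mu-\Vext(\rv)).
\end{align}

We need three bounds. The first involves a nonnegative operator $M$
that controls all error terms. For short-range systems
\begin{align}
  M=\Hkin+N+\sum_{i<j}\psi(r_{ij}),
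\end{align}
and Eq.~\eqref{EQMcoulomb} gives the Coulomb version. In any container
of diameter at most $R$, where $R\geq1$, appendix \ref{APPenergy} shows
that
\begin{align}
  \langle M\rangle+S\leq C\big(\Omega[\Gamma]+CR^3\big).
  \label{EQapriori}
\end{align}
The second bound expresses shape independence. For matrices with
$\|\As-\unity\|\leq1/2$,
\begin{align}
  \Omega(\As K_\ell,\mu')\geq-\ell^3\big[p(\mu')\det\As+\eta(\ell)\big].
  \label{EQshape}
\end{align}
Both bounds are uniform for bounded chemical potentials. The third
concerns the canonical free energy $F$ of the actual system:
\begin{align}
  F-\mu N\leq-\int_\Lambda d\rv\,\ploc+L^3\eta_*(L).
  \label{EQupper}
\end{align}
In appendix \ref{APPfree} we prove Eqs.~\eqref{EQshape} and
\eqref{EQupper} with errors $\eta$ and $\eta_*$ that tend to zero. For
short-range systems $\eta=C\ell^{-\gamma}$ and $\eta_*=CL^{-2\nu}$,
where
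\begin{align}
  \gamma=\frac{s-3}{s-2},\qquad
  \nu=\frac{\gamma}{2+2\gamma}=\frac{s-3}{4s-10}.
  \label{EQnu}
\end{align}

We allow any state $\Gamma$ of the $N$ particles whose scaled excess
free energy,
\begin{align}
  \delta=(\langle H\rangle-TS-F)/L^3,
\end{align}
is at most one. Thermal equilibrium is the case $\delta=0$.
Equations \eqref{EQapriori} and \eqref{EQupper} give
$\langle M\rangle\leq CL^3$.

\subsection{Piecewise affine transformation}

By a {\it test field of scale} $\lambda\leq L$ we mean a smooth field
on $\mathbb R^3$ whose derivatives of order $k=0,\ldots,5$ are bounded
in norm by $\lambda^{-k}$. Let $\es(\rv)$ and $f(\rv)$ be a matrix and
a scalar test field of scale $\lambda$, and let $0\leq t\leq1/2$.

We choose a cell size $\ell\leq\lambda$ and an overlap $b$ with
$1\leq b\leq\ell/10$. Let $\chi$ be a real smooth function that is
supported inside $K_{\ell+b}$ and equals one on $K_{\ell-b}$. We
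require that its $k$th derivatives are $O(b^{-k})$ and that the
translates of $\chi^2$ by $\ell\mathbb Z^3$ sum to one. We write
$\chi_\zv(\rv)=\chi(\rv-\zv)$. The cell centres $\zv$ lie on a
translate of $\ell\mathbb Z^3$. Only those in the set $\Lambda_+$ of
points within distance $\ell$ of $\Lambda$ are needed.

The map $\varphi\mapsto(\chi_\zv\varphi)_\zv$ is an isometry from
$L^2(\Lambda)$ into the direct sum of the one-particle spaces of the
cells $\zv+K_{\ell+b}$. Applied to every particle, it maps $\Gamma$ to
a state of equal entropy on the tensor product of the cell Fock spaces
\cite{hainzl2009}. In each cell we now perform the shift of
Ref.~\cite{hermann2022} with $\eps(\rv)=t\es(\zv)\cdot(\rv-\zv)$:
\begin{align}
  \rv_i-\zv&\to\As_\zv(\rv_i-\zv),&
  \pv_i&\to(\As_\zv^{\sf T})^{-1}\pv_i,
\end{align}
where $\As_\zv=\unity+t\es(\zv)$. The transformed operator $\Hkin+u$ of
the cell is unitarily equivalent to the original one in the container
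$\As_\zv K_{\ell+b}$. We give the cell the chemical potential
\begin{align}
  \mu_\zv=\mu-\Vext(\zv)-tf(\zv),
\end{align}
and we let different cells be noninteracting. By the Gibbs variational
principle, the grand potential of the cut state is at least
$\sum_\zv\Omega(\As_\zv K_{\ell+b},\mu_\zv)$. We average this
inequality over translations of the grid, which replaces $\sum_\zv$ by
$\ell^{-3}\int d\zv$. Three contributions to the energy need to be
expressed through $\Gamma$.

For a wave function $\Psi$, the kinetic energy of particle $i$ becomes
\begin{align}
  \frac{1}{2m_i\ell^3}\int d\zv\,
  \big\|(\As_\zv^{\sf T})^{-1}\pv_i\chi_\zv(\rv_i)\Psi\big\|^2.
\end{align}
Inside the cell we have
$(\As_\zv^{\sf T}\As_\zv)^{-1}={\sf G}+O(t^2+\ell/\lambda)$, where
${\sf G}=\unity-t(\es+\es^{\sf T})(\rv_i)$ does not depend on $\zv$.
Since $\int d\zv\,\chi_\zv\nabla\chi_\zv=0$, the product rule gives
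\begin{align}
  &\int\frac{d\zv}{\ell^3}\,
  \nabla_i(\chi_\zv\Psi)^*\cdot{\sf G}\cdot\nabla_i(\chi_\zv\Psi)
  \notag\\
  &\qquad=\nabla_i\Psi^*\cdot{\sf G}\cdot\nabla_i\Psi
  +O\Big(\frac{1}{b\ell}\Big)|\Psi|^2.
\end{align}
The same identity with ${\sf G}=\unity$ controls the remainder. We
hence obtain $\langle\Hkin\rangle$ plus $t$ times the first term of
Eq.~\eqref{EQstress}, with error at most
$C(t^2+\ell/\lambda+1/\ell)\langle M\rangle$. The second term of
Eq.~\eqref{EQstress} is $O(N/\lambda^2)$ and fits within this error.

The one-body term is
\begin{align}
  -\int\frac{d\zv}{\ell^3}\chi_\zv^2(\rv)\mu_\zv
  =\Vext(\rv)+tf(\rv)-\mu+O(\ell/\lambda).
\end{align}

For two particles at $\xv$ and $\yv$, with $\rv=\xv-\yv$, the pair
potential becomes
\begin{align}
  &\int\frac{d\zv}{\ell^3}\chi_\zv^2(\xv)\chi_\zv^2(\yv)\,
  \phi(|\As_\zv\rv|)\notag\\
  &\qquad=\phi(r)+t\frac{\phi'(r)}{r}\rv\cdot\bar\es\cdot\rv
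  +W(\xv,\yv),
\end{align}
which defines the error kernel $W$. Let $\theta(\rv)$ and
$\es_\theta(\xv,\yv)$ be the integrals of $1$ and of $\es(\zv)$,
respectively, against the weight
$\ell^{-3}\chi_\zv^2(\xv)\chi_\zv^2(\yv)d\zv$. Taylor expansion in $t$
gives
\begin{align}
  W&=(\theta-1)\phi
  +t\frac{\phi'}{r}\rv\cdot(\es_\theta-\bar\es)\cdot\rv\notag\\
  &\quad+t^2\int\frac{d\zv}{\ell^3}
  \chi_\zv^2(\xv)\chi_\zv^2(\yv)\,{\cal R}_\zv(\rv),
  \label{EQW}
\end{align}
where $t^2{\cal R}_\zv$ is the second-order remainder of
$\phi(|\As_\zv\rv|)$. The geometry of the cells implies
\begin{align}
  0\leq1-\theta&\leq C\min\{1,(b+r)/\ell\},\notag\\
  \|\es_\theta-\bar\es\|&\leq1-\theta+C\ell/\lambda.
  \label{EQtheta}
\end{align}
Collecting the three contributions yields
\begin{align}
  &\int_{\Lambda_+}\frac{d\zv}{\ell^3}\,
  \Omega(\As_\zv K_{\ell+b},\mu_\zv)\notag\\
  &\quad\leq\Omega[\Gamma]+t\int d\rv\,(\es:\sig+f\rho)\notag\\
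  &\qquad+\Big\langle\sum_{i<j}q_iq_jW(\rv_i,\rv_j)\Big\rangle\notag\\
  &\qquad+C(t^2+\ell/\lambda+1/\ell)\langle M\rangle.
  \label{EQcut}
\end{align}
This holds for any container and any Fock space state with finite
$\langle M\rangle$. It does not rely on Eqs.~\eqref{EQshape} and
\eqref{EQupper}. The term $\ell/\lambda$ is absent if $t=0$ and
$\Vext=0$.

It remains to bound $W$. For short-range systems Eq.~\eqref{EQsr1}
gives $|{\cal R}_\zv|\leq C\psi$. We divide space into cubes of side
$1/2$ with occupation numbers $n_k$. From $2n_kn_l\leq n_k^2+n_l^2$ we
find, for $R\geq1$,
\begin{align}
  \sum_{i<j,\;r_{ij}\geq R}\psi(r_{ij})\leq CR^{3-s}\sum_kn_k^2
  \leq CR^{3-s}M.
  \label{EQtail}
\end{align}
We take $b=1$ and split the pairs at $R=\ell^{1/(s-2)}$, for which
$R/\ell=R^{3-s}=\ell^{-\gamma}$. Equations \eqref{EQW}, \eqref{EQtheta},
and \eqref{EQtail} then give
\begin{align}
  \sum_{i<j}|W(\rv_i,\rv_j)|\leq C(t^2+\ell/\lambda+\ell^{-\gamma})M.
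  \label{EQWsr}
\end{align}
The choice $\ell=\lambda^{1/(1+\gamma)}$ makes the last two terms equal
to $\lambda^{-2\nu}$.

For Coulomb matter one cannot take absolute values pair by pair. We set
$\lambda=L$, $\ell=L^{3/4}$, and $b=\xi\ell$ with a small fixed $\xi$.
Appendix \ref{APPcoulomb} shows that
\begin{align}
  \Big|\Big\langle\sum_{i<j}q_iq_jW\Big\rangle\Big|
  \leq L^3\big[C(t^2+\xi)+o(1)\big]
  \label{EQWcoulomb}
\end{align}
as $L\to\infty$ and $\delta\to0$, uniformly in $\es$ and $t$. The
screening that is needed for this bound is proved there.

\subsection{Hydrostatics from piecewise invariance}

We insert Eq.~\eqref{EQshape} on the left-hand side of
Eq.~\eqref{EQcut} and Eq.~\eqref{EQupper} on its right-hand side.
Replacing $\Lambda_+$ by $\Lambda$ and $\ell+b$ by $\ell$ costs
$CL^3(\ell/L+b/\ell)$. The result is
\begin{align}
  &t\int d\rv\,(\es:\sig+f\rho)+CL^3(t^2+\omega)\notag\\
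  &\geq\int_\Lambda d\rv\,
  \big[\ploc-\det(\unity+t\es)\,p(\mu-\Vext-tf)\big].
  \label{EQmaster}
\end{align}
For short-range systems $\omega=\delta+\lambda^{-2\nu}$. We have taken
$\lambda$ large enough that $\ell\geq10$, but otherwise the inequality
follows directly from $\langle M\rangle\leq CL^3$. For Coulomb matter
$\lambda=L$, and since $\xi$ is arbitrary we can take $\omega\to0$ as
$L\to\infty$ and $\delta\to0$.

Equation \eqref{EQmaster} replaces the exact invariance of the free
energy, and we use it in the same way, by reading off the term linear
in the transformation. First let $f=0$. As
$\det(\unity+t\es)=1+t\,{\rm tr}\,\es+O(t^2)$, we obtain
\begin{align}
  \int d\rv\,\es:\sig+\int_\Lambda d\rv\,\ploc\,{\rm tr}\,\es
  \geq-CL^3(t+\omega/t).
\end{align}
The same holds for $-\es$. Choosing $t=\sqrt\omega/4$ gives our first
main result, Pascal's law:
\begin{align}
  \Big|\int d\rv\,\es:\sig+\int_\Lambda d\rv\,\ploc\,{\rm tr}\,\es\Big|
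  \leq L^3\Delta
  \label{EQpascal}
\end{align}
for every test field $\es$ of scale $\lambda$. For short-range systems
this holds for all $1\leq\lambda\leq L$, with
\begin{align}
  \Delta=C(\lambda^{-\nu}+\sqrt\delta).
  \label{EQrate}
\end{align}
The Lennard-Jones exponent is $\nu=3/14$. For Coulomb matter it holds
for $\lambda=L$, with $\Delta\to0$ as $L\to\infty$ and $\delta\to0$.
Hence $\sig\to-\ploc\unity$ in the weak sense, up to the wall.

In the short-range case a mesoscopic average suffices. Let
$\sig_\lambda$ be the convolution of $\sig$ with a smooth, even,
normalized bump of width $\lambda$. Convolving any bounded field with
this bump gives a multiple of a test field. By duality we find in
equilibrium
\begin{align}
  \frac{1}{L^3}\int_\Lambda d\rv\,\|\sig_\lambda+\ploc\unity\|
  \leq C(\lambda^{-\nu}+\lambda/L),
\end{align}
where $\lambda/L$ accounts for smoothing $\ploc$ and for the layer next
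to the wall.

We turn to the wall and take $\Gamma$ to be stationary. Let $\zeta$ be
a scalar test field of scale $L$, and let $\nv_0$ be a smooth,
compactly supported extension of the normal of $\partial D$. We set
\begin{align}
  \eps(\rv)&=cL\,\zeta(\rv)\,\nv_0(\rv/L),\notag\\
  \es&=(\nabla\eps)^{\sf T},\qquad f=\eps\cdot\nabla\Vext.
\end{align}
For small $c$, both $\es$ and $f$ are test fields of scale $L$. By the
force balance \eqref{EQbalanceWall}, the first term in
Eq.~\eqref{EQmaster} is $-t\oint dS\,\Pw\eps\cdot\nv$. On the
right-hand side we use $\Vext+tf=\Vext(\rv+t\eps)+O(t^2)$ and change
variables to $\rv+t\eps(\rv)$. With $\Lambda_t$ denoting the shifted
container, that side equals
\begin{align}
  &\int_\Lambda d\rv\,\ploc-\int_{\Lambda_t}d\rv\,\ploc+O(t^2L^3)
  \notag\\
  &\qquad=-t\oint dS\,\ploc\,\eps\cdot\nv+O(t^2L^3).
\end{align}
Only Lipschitz continuity of $p$ is used here. On the wall
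$\eps\cdot\nv=cL\zeta$. Taking both signs of $\zeta$, and $t$ as
before, gives our second main result, the local contact theorem:
\begin{align}
  \Big|\oint dS\,\zeta\,(\Pw-\ploc)\Big|\leq L^2\Delta,
  \label{EQcontact}
\end{align}
with $\Delta$ as above for $\lambda=L$.

Inserting Eqs.~\eqref{EQpascal} and \eqref{EQcontact} into
Eq.~\eqref{EQbalanceWall} and integrating by parts yields
\begin{align}
  \Big|\int_\Lambda d\rv\,\eps\cdot(\nabla\ploc+\rho\nabla\Vext)\Big|
  \leq CL^3\Delta
\end{align}
whenever $\eps/L$ is a test field of scale $L$. The Noether force
balance thus turns into the hydrostatic equation, term by term.

Finally, allowing $\delta>0$ gives access to individual eigenstates.
Let $T>0$, fix a test field, and let $0<\Delta_0\leq1$. Consider the
eigenstates for which the expression inside the modulus in
Eq.~\eqref{EQpascal} exceeds $L^3\Delta_0$, and let $w$ be their total
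Boltzmann probability. The thermal state restricted to them has
$\delta=-TL^{-3}\ln w$, and it must obey Eq.~\eqref{EQpascal}. For
short-range systems it follows that
\begin{align}
  w\leq\exp(-c\Delta_0^2L^3)\quad\text{if}\quad
  \Delta_0\geq C\lambda^{-\nu}.
\end{align}
For Coulomb matter $\delta$ cannot tend to zero along any sequence
$L\to\infty$ at fixed $\Delta_0$. Hence
$w\leq\exp[-c(\Delta_0)L^3]$ for large $L$. The same argument applies
to deviations of the opposite sign and to Eq.~\eqref{EQcontact}.

\section{Outlook and Conclusions}

We have extended the quantum shifting transformation from smooth
displacements to strains that are chosen independently in different
cells. The first kind of transformation is an exact symmetry and gives
$\nabla\cdot\sig$. The second changes the grand potential, up to a
controlled error, only through the cell volumes. It gives all of
$\sig$ on large scales, together with the distribution of force over
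the wall.

The results apply to solids as well as to fluids, and they are
consistent with elasticity. Equation \eqref{EQpascal} says that a
macroscopic shear stress requires an extensive excess free energy. In
the short-range case this excess is at least quadratic in the stress.
We make no statement about how fast such a state relaxes.

The results concern quantum expectation values after spatial averaging.
We do not expect pointwise versions to hold in a crystal or within an
interface, and we do not claim that the exponent $\nu$ is optimal. For
Coulomb matter we have no rate. Hard cores are not covered, because
straining changes the set of allowed configurations.

It would be worthwhile to treat hard spheres and magnetic fields. A
further open task is to reach the next order in $L$, where surface
tension and the Laplace pressure should appear.

\appendix

\section{Force balance at a hard wall}
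\label{APPwall}

Let $H\Psi=E\Psi$ with $\|\Psi\|=1$. In this appendix constants may
depend on $N$ and $L$, and $\psi=1/r$ in the Coulomb case. With
$Y=1+\sum_{i<j}\psi(r_{ij})$ we first show that
\begin{align}
  \|Y\Psi\|\leq C(1+|E|).
  \label{EQY}
\end{align}
This is trivial for $a=0$, and for Coulomb matter it follows from
Hardy's inequality. For $a>3$ we test the eigenvalue equation with
$y^2\Psi$, where $y^2=\min(Y,k)$. We have
${\rm Re}\,\nabla(y^2\Psi)^*\cdot\nabla\Psi\geq-|\nabla y|^2|\Psi|^2$
and $|\nabla y|^2\leq Cy^2Y^{2/a}$. Equation \eqref{EQsr2} gives
\begin{align}
  c\langle y^2Y\rangle\leq(C+|E|)\langle y^2\rangle
  +C\langle y^2Y^{2/a}\rangle.
\end{align}
As $2/a<1$, the last term can be absorbed into the other two. Using
$\langle Y\rangle\leq C(1+|E|)$ and letting $k\to\infty$ proves
Eq.~\eqref{EQY}.

The form domain of $H$ is dense in that of $\Hkin$, since the
coincidence sets have codimension three. Hence
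$\|\Hkin\Psi\|\leq C(1+|E|)$. The one-particle Dirichlet Laplacians
commute, so each $\nabla_i^2\Psi$ obeys such a bound. By elliptic
regularity, $\Psi$ is then an $H^2$ function of $\rv_i$ with values in
$L^2$ of the other coordinates. The trace in Eq.~\eqref{EQwall}
therefore exists, and $\Psi/d$ converges to minus the normal derivative
in $L^2$. The bounds are summable against Boltzmann weights, which
gives Eq.~\eqref{EQcontactValue} in $L^1(\partial\Lambda)$.

The generator of the shift is $X=\sum_iX_i$, with
$X_i=\eps(\rv_i)\cdot\nabla_i+(\nabla\cdot\eps)(\rv_i)/2$. We evaluate
$2{\rm Re}\langle X\Psi|(H-E)\Psi\rangle=0$. The term with $E$
vanishes. For $i\neq j$, the function $(-\nabla_j^2)^{1/2}\Psi$ lies in
$H^1_0$ with respect to $\rv_i$, where $X_i$ is antisymmetric. These
kinetic terms hence vanish too. For $i=j$ we use Rellich's identity
\cite{rellich1940} for $\varphi\in H^2\cap H^1_0$:
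\begin{align}
  &-2{\rm Re}\int d\rv\,(X_i\varphi)^*\nabla^2\varphi
  =2{\rm Re}\int d\rv\,\nabla\eps:\nabla\varphi^*\nabla\varphi\notag\\
  &\quad-\frac12\int d\rv\,|\varphi|^2\nabla^2\nabla\cdot\eps
  -\oint dS\,\eps\cdot\nv\,|\nv\cdot\nabla\varphi|^2.
\end{align}
Integration by parts turns the potential terms into
$-\langle\sum_i\eps(\rv_i)\cdot\nabla_i[u+\Vext(\rv_i)]\rangle$. To
justify this step, cut off $\phi$ smoothly at small distances. Since
$|\eps(\rv_i)-\eps(\rv_j)|\leq Cr_{ij}$, the integrands are dominated
by $CY|\Psi|(|\Psi|+|\nabla\Psi|)$, so Eq.~\eqref{EQY} allows removal
of the cutoff. Adding all terms gives Eq.~\eqref{EQbalanceWall}.

The identity extends to mixtures of finite energy. The volume terms are
bounded by $C(1+|E|)$. So is the wall term, as one sees by taking
$\eps=\nv$ on the wall and using $\Pw\geq0$.

\section{Energy bounds}
\label{APPenergy}

\subsection{Short-range systems}

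To prove Eq.~\eqref{EQapriori} it suffices to show, for every $c_0>0$,
\begin{align}
  M\leq C(H+CN),\qquad N\leq c_0M+C(c_0)R^3.
  \label{EQtwo}
\end{align}
These imply $H-\mu N\geq cM-CR^3$. The Gibbs principle for the ideal
gas at negative chemical potential gives
$S\leq c_0\langle\Hkin+N\rangle+C(c_0)R^3$. Taking $c_0$ small then
yields Eq.~\eqref{EQapriori}, uniformly for bounded $T$.

For short-range systems the first inequality in Eq.~\eqref{EQtwo}
follows from Eq.~\eqref{EQsr2}. The second follows from
$cN^2/R^3\leq\sum_kn_k^2\leq2M$.

\subsection{Coulomb matter}

We decompose the Coulomb potential into positive definite pieces of
finite range, following the idea of Fefferman and de la Llave
\cite{fefferman1986}. The function $g(r)=\max(1-r,0)^2$ satisfies
$\int_0^\infty d\kappa\,g(\kappa r)=1/(3r)$, and its Fourier transform
is
\begin{align}
  \hat g(k)=8\pi(2k+k\cos k-3\sin k)/k^5.
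\end{align}
This is strictly positive, since $k-3\sin k/(2+\cos k)$ vanishes at
zero and has derivative $(1-\cos k)^2/(2+\cos k)^2$. Hence
\begin{align}
  c(1+k^2)^{-2}\leq\hat g(k)\leq C(1+k^2)^{-2}.
  \label{EQghat}
\end{align}

Let $d_i$ be the distance from particle $i$ to its nearest neighbour,
and let $I_\kappa$ be the set of particles with $d_i<1/\kappa$. We
define, including diagonal terms,
\begin{align}
  \cE_\kappa=\sum_{i,j\in I_\kappa}q_iq_jg(\kappa r_{ij})\geq0.
\end{align}
Particles outside $I_\kappa$ have no partner within range, so that
\begin{align}
  \int_0^\infty d\kappa\,\cE_\kappa=\frac23u+\sum_i\frac{q_i^2}{d_i}.
  \label{EQscales}
\end{align}
The control operator is
\begin{align}
  M=\Hkin+N+\sum_i\frac1{d_i}+\int_0^\infty d\kappa\,\cE_\kappa.
  \label{EQMcoulomb}
\end{align}
In particular $|u|\leq CM$.

Denote by $\Sigma_{\rm en}$ the sum, over electrons, of the inverse
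distance to the nearest nucleus. Define $\Sigma_{\rm ee}$ and
$\Sigma_{\rm nn}$ likewise within each species. The Lieb-Yau inequality
\cite{lieb1988}, see also Theorem 1 of Ref.~\cite{hainzl2009}, gives
\begin{align}
  u\geq-(2Z+1)\Sigma_{\rm en}+Z^2\Sigma_{\rm nn}/4.
  \label{EQLY}
\end{align}
The Lieb-Thirring inequality \cite{lieb1975} bounds the energy of
fermions in a potential $-U\leq0$ below by $-C\int U^{5/2}$. We apply
it to $U=\max(1/d-1,0)$, where $d$ is the distance to the nearest
nucleus, for which $\int U^{5/2}\leq CN$. This gives
\begin{align}
  \Sigma_{\rm en}\leq c_0\Hkin+C(c_0)N.
  \label{EQLT}
\end{align}
The same bound holds for $\Sigma_{\rm ee}$. To see this, divide the
electrons at random into two groups and use the second group as
centres. With probability $1/4$, a given electron is in the first group
and its nearest electron is in the second.

If a nucleus has $d_i$ smaller than half its distance to the next
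nucleus, then it is the unique nearest nucleus of its nearest electron.
Hence
\begin{align}
  \sum_i1/d_i\leq\Sigma_{\rm ee}+2\Sigma_{\rm en}+2\Sigma_{\rm nn}.
\end{align}
With Eqs.~\eqref{EQLY} and \eqref{EQLT} this gives
$\Hkin+\sum_i1/d_i\leq C(H+CN)$. Equation \eqref{EQscales} then yields
the first inequality in Eq.~\eqref{EQtwo}. For $N\geq2$ the balls of
radius $d_i/2$ around the particles are disjoint, so
$\sum_id_i^3\leq CR^3$. H\"older's inequality gives
$N^{4/3}\leq CR\sum_i1/d_i$, which implies the second.

\subsection{Kernels of Coulomb type}

Let $w(\xv,\yv)$ vanish for $|\xv-\yv|\geq1/\kappa$, and let its
derivatives of order $k\leq4$ be bounded by $\kappa^k$. Then
\begin{align}
  \Big|\sum_{i,j\in I_\kappa}q_iq_jw(\rv_i,\rv_j)\Big|
  \leq C\cE_\kappa.
  \label{EQoneScale}
\end{align}
To prove this, let $\Phi\in L^2$ be $(\kappa^2-\nabla^2)^{-1}$ applied
to the point charges in $I_\kappa$. The sum in Eq.~\eqref{EQoneScale}
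equals
\begin{align}
  \int d\xv\,d\yv\,\Phi(\xv)\Phi(\yv)
  (\kappa^2-\nabla_\xv^2)(\kappa^2-\nabla_\yv^2)w.
\end{align}
The kernel has size $C\kappa^4$ and range $1/\kappa$, so the Schur test
bounds the integral by $C\kappa\|\Phi\|^2$. By Eq.~\eqref{EQghat} and
Plancherel's theorem, this is at most $C\cE_\kappa$.

Now let the derivatives of $W(\xv,\yv)$ of order $k\leq4$ be bounded by
$\alpha(r)r^{-1-k}$, where $r=|\xv-\yv|$ and $\alpha$ is nondecreasing.
Choose a smooth $j$ with support in $(1/2,1)$ and $\int dx\,j(x)/x=1$.
Then $W=\int d\kappa\,\kappa^{-1}j(\kappa r)W$. The integrand vanishes
on the diagonal, and it is $C\alpha(1/\kappa)$ times a kernel of the
type in Eq.~\eqref{EQoneScale}. Therefore
\begin{align}
  \Big|\sum_{i\neq j}q_iq_jW(\rv_i,\rv_j)\Big|
  \leq C\int_0^\infty d\kappa\,\alpha(1/\kappa)\,\cE_\kappa.
  \label{EQkernel}
\end{align}
The hypothesis is needed only for $r$ up to twice the diameter of the
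container, as larger scales do not contribute. Related bounds are known
as commutator estimates in the theory of mean-field limits
\cite{serfaty2020}.

\section{Free energy bounds}
\label{APPfree}

\subsection{A single cell}

For short-range systems we fill a very large cube $K_{L'}$ with
translates of $\As K_\ell$ on the lattice $(\ell+2R)\As\mathbb Z^3$,
where $R=\ell^{1/(s-2)}$. Each cell carries its grand canonical
equilibrium state. The cells are at least $R$ apart, so by
Eqs.~\eqref{EQapriori} and \eqref{EQtail} their interaction is at most
$C\ell^{3-\gamma}$ per cell. The Gibbs principle gives
\begin{align}
  \limsup_{L'\to\infty}\frac{\Omega(K_{L'},\mu')}{L'^3}
  \leq\frac{\Omega(\As K_\ell,\mu')}{\ell^3\det\As}+C\ell^{-\gamma}.
\end{align}
For $\As=\unity$ this shows that $p$ exists. For general $\As$ it is
Eq.~\eqref{EQshape}.

Conversely, we apply Eqs.~\eqref{EQcut} and \eqref{EQWsr}, with $t=0$
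and $\Vext=0$, to the grand canonical equilibrium state of $K_{L'}$.
Letting $L'\to\infty$ gives the opposite bound, and hence
\begin{align}
  |\Omega(K_\ell,\mu')/\ell^3+p(\mu')|\leq C\ell^{-\gamma}.
  \label{EQcube}
\end{align}

For Coulomb matter we use the existence of the thermodynamic limit
\cite{lieb1972}, in the form of Theorem 8 of Ref.~\cite{hainzl2009}.
For $T>0$ and any chemical potentials, $\Omega(B)/|B|$ has a common
limit along all regular sequences of domains with $|B|\to\infty$. It
suffices that the diameter is at most $C|B|^{1/3}$ and that, for small
$x$, the points within distance $x|B|^{1/3}$ of the boundary have
volume at most $Cx|B|$. This covers balls and all sequences
$\As K_\ell$ with $\|\As-\unity\|\leq1/2$, so the convergence is
uniform in $\As$. By concavity it is locally uniform in $\mu'$.

The entropy bound in Eq.~\eqref{EQapriori} shows that $\Omega(B)/|B|$
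differs from its ground state value by at most $CT$ for $T\leq1$. These
statements hence extend to $T=0$. This proves Eq.~\eqref{EQshape}.

\subsection{Cells with fixed particle number}

Let $F_B(n)$ be the canonical free energy of $n$ particles in a cube or
ball $B$, with $\Vext=0$. For Coulomb matter we admit only neutral
compositions. We define
\begin{align}
  G_B(\mu')=\min_n[F_B(n)-\mu'n]\geq\Omega(B,\mu').
\end{align}
By Eq.~\eqref{EQapriori} and Markov's inequality, sectors with at most
$C|B|$ particles carry at least half of the grand canonical weight.
The grand potential of one such sector is therefore within $C\ln|B|$ of
$\Omega$. For short-range systems, Eq.~\eqref{EQcube} hence also holds
for $G_{K_\ell}$.

For Coulomb matter that sector may have a net charge $Q$. Let $B$ be a
ball of radius $R$, and take the sector for the concentric ball of
radius $R-1$. Its equilibrium state is rotationally invariant, provided
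that at $T=0$ we use the uniform mixture of ground states. We apply
Eq.~\eqref{EQoneScale} to a product of two smooth cutoffs that equal
one on $B$ and vanish beyond radius $2R$. If there are at least two
particles, this gives $Q^2\leq C\cE_\kappa$ for $1/8<\kappa R<1/4$.
Integrating over $\kappa$ and using $\langle M\rangle\leq CR^3$ yields
$|Q|\leq CR^2$.

We neutralize the system with $O(R^2)$ particles in disjoint radial
wave packets of fixed small size. We spread these evenly, with spacing
of order $R/\sqrt{|Q|}$, over the sphere of radius $R-1/2$. Their
kinetic energy is $O(R^2)$ and their mutual energy is
$Q^2/(2R)+o(R^3)$. By Newton's theorem their interaction with the inner
ball is $-Q^2/(R-1/2)$. The total cost is at most $o(R^3)$, and so
\begin{align}
  G_B(\mu')/|B|\to-p(\mu').
  \label{EQball}
\end{align}
By concavity this convergence is locally uniform.

\subsection{Trial state for the container}

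We place disjoint cells $B_j$ in $\Lambda$, together with a spare cell
$B_0$ that is at least as large as each of them. For short-range
systems we use a grid of cubes of side $\ell=L^{1/(1+\gamma)}$, with
gaps of width $\ell^{1/(s-2)}$. For Coulomb matter we use balls, as in
Ref.~\cite{lieb1972}. We fix a small $\xi$, choose finitely many balls
of radius at most $\xi$ that fill $D$ up to a volume $\xi$, and scale
them by $L$.

Let $V_j$ be the maximum of $\Vext$ on $B_j$, and set
$G(\mu')=\sum_{j\neq0}G_{B_j}(\mu'-V_j)$. On any fixed compact interval
the preceding bounds give
\begin{align}
  |G(\mu')+L^3\Pi(\mu')|\leq L^3\eta_0.
\end{align}
Here $\eta_0=CL^{-2\nu}$ for short-range systems and
$\eta_0=C\xi+o(1)$ for Coulomb matter. We take the interval so large
that $\mu'\bar\rho-\Pi(\mu')$ is well below its maximum at both ends.
The concave, piecewise linear function $\mu'N+G(\mu')$ then has an
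interior maximum at some $\mu_*$.

Its one-sided derivatives at $\mu_*$ show that $N$ lies between the sum
of the smallest and the sum of the largest minimizing particle numbers
of the cells. By Eq.~\eqref{EQapriori} each minimizer is at most
$C|B_0|$. Switching from smallest to largest one cell at a time, we
find minimizers $n_j$ with
\begin{align}
  0\leq N-\sum_{j\neq0}n_j\leq C|B_0|.
\end{align}
We put the remaining particles on a lattice in $B_0$, at a cost of at
most $C|B_0|$. In the Coulomb case they are grouped into neutral,
rotationally invariant units with disjoint supports.

The trial state is the suitably symmetrized product of this state and
the canonical equilibrium states of the cells. For short-range systems
the interaction between cells is at most $CL^{3-2\nu}$, by
Eq.~\eqref{EQtail}. For Coulomb matter its mean vanishes by Newton's
theorem. Since $|B_0|\leq CL^3\eta_0$, we obtain
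\begin{align}
  F&\leq\mu_*N+G(\mu_*)+CL^3\eta_0\notag\\
  &\leq\mu N-L^3\Pi(\mu)+CL^3\eta_0,
\end{align}
where the last step uses that $\mu$ maximizes Eq.~\eqref{EQmu}. As
$\xi$ is arbitrary, Eq.~\eqref{EQupper} follows in both cases.

\section{Cutting the Coulomb interaction}
\label{APPcoulomb}

In this appendix $b=\xi\ell$, and for given $\xi$ we take $\chi$ to be
a fixed function of $\rv/\ell$. Constants $C_\xi$ may depend on $\xi$.
The symbol $o(1)$ refers to $L\to\infty$ and $\delta\to0$ at fixed
$\xi$.

\subsection{Absence of long-wavelength fields}

We first show that
\begin{align}
  \int_0^{L^{-1/2}}d\kappa\,\langle\cE_\kappa\rangle=o(L^3).
  \label{EQscreening}
\end{align}
We use Eq.~\eqref{EQcut} with $t=0$, $\lambda=L$, and
$L^{1/4}\leq\ell\leq L^{1/2}$. Then
\begin{align}
  W=-\frac{1-\theta(0)}{r}-h(\rv),\qquad
  h(\rv)=\frac{\theta(0)-\theta(\rv)}{r}.
\end{align}
As $\theta$ is smooth and even, $h$ is continuous with $h(0)=0$. The
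first term of $W$ contributes at most $C\xi\langle M\rangle$. Equations
\eqref{EQshape} and \eqref{EQupper} hence give
\begin{align}
  \Big\langle\sum_{i,j}q_iq_jh(\rv_{ij})\Big\rangle
  \leq L^3[C\xi+o(1)].
  \label{EQhUpper}
\end{align}

For a lower bound we work in units where $\ell=1$. The Fourier
transform of $\theta/r$ is bounded, and
$\theta(0)\geq(1-\xi)^3\geq1/2$. Therefore
$\hat h\geq2\pi/k^2-C_\xi$. The transform of $\theta/r$ is also the
convolution of $4\pi/k^2$ with an even Schwartz function of integral
$\theta(0)$. Expanding at large $k$ gives $|\hat h|\leq C_\xi k^{-4}$
for $k\geq1$. With Eq.~\eqref{EQghat} we conclude that
\begin{align}
  \hat h+C_\xi\hat g\geq\frac1{k^2(1+k^2)}
  \geq c\int_0^1\frac{d\kappa}{\kappa^3}\,\hat g(k/\kappa),
\end{align}
where $c$ does not depend on $\xi$.

Let $\tilde\cE_\kappa$ be defined as $\cE_\kappa$, but with the sum
over all particles. Then
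$\cE_\kappa\leq\tilde\cE_\kappa\leq\cE_\kappa+Z^2N$. Restoring $\ell$,
the Fourier inequality implies
\begin{align}
  \sum_{i,j}q_iq_jh(\rv_{ij})\geq
  c\int_0^{1/\ell}d\kappa\,\cE_\kappa
  -\frac{C_\xi}{\ell}\tilde\cE_{1/\ell}.
  \label{EQhLower}
\end{align}
Since $\int_0^1d\kappa\,\langle\tilde\cE_\kappa\rangle\leq CL^3$, there
is a $\kappa$ between $L^{-1/2}$ and $L^{-1/4}$ with
$\kappa\langle\tilde\cE_\kappa\rangle\leq CL^3/\ln L$. We choose
$\ell=1/\kappa$. Equations \eqref{EQhUpper} and \eqref{EQhLower} then
bound the left-hand side of Eq.~\eqref{EQscreening} by
$L^3[C\xi+o(1)]$. That side does not depend on $\xi$, which proves the
claim.

\subsection{Strained cells}

We now take $\ell=L^{3/4}$, $\lambda=L$, and any $0\leq t\leq1/2$. Each
term in Eq.~\eqref{EQW} contains a function of $\xv-\yv$ that is
homogeneous of degree $-1$ and uniformly smooth on the unit sphere. It
is multiplied by a factor built from $\theta$, $\es_\theta$, $\bar\es$,
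or $\chi_\zv^2(\xv)\chi_\zv^2(\yv)$.

If no derivative acts on this factor, we use Eq.~\eqref{EQtheta}.
Derivatives of order $k\geq1$ of $\theta$, $\es_\theta$, and the
cutoffs are bounded by $C_\xi\ell^{-k}$ and vanish for $r>2\ell$. Those
of $\bar\es$ are bounded by $CL^{-k}$. For $r\leq CL$, all of these are
at most $C_\xi r^{-k}\min(1,r/\ell)$. Hence Eq.~\eqref{EQkernel}
applies with
\begin{align}
  \alpha(r)=C(t^2+\xi+\ell/L)+C_\xi\min(1,r/\ell).
\end{align}
The constant part contributes at most $CL^3(t^2+\xi+\ell/L)$. For the
other part we split the integral at $\kappa=L^{-1/2}$:
\begin{align}
  &\int_0^\infty d\kappa\,\min\Big(1,\frac1{\kappa\ell}\Big)
  \langle\cE_\kappa\rangle\notag\\
  &\qquad\leq\int_0^{L^{-1/2}}d\kappa\,\langle\cE_\kappa\rangle
  +L^{-1/4}\langle M\rangle.
\end{align}
By Eq.~\eqref{EQscreening} this is $o(L^3)$, and it does not depend on
$\es$ or $t$. This proves Eq.~\eqref{EQWcoulomb}.

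\end{document}
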